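\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmrk}{Remark}[section]
\newtheorem{assum}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}^\nu}
\newcommand{\CalK}{\mathcal{K}}
\newcommand{\CalS}{\mathcal{S}}
\newcommand{\CalV}{\mathcal{V}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\Pac}{\mathcal{P}^{ac}}
\newcommand{\gmin}{\overline{\rho}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Ground states in domains with boundaries]{Ground states of an aggregation-diffusion energy in domains with boundaries: a short proof of the sharp existence condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

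\begin{abstract}
We give a short proof of the sharp condition of Messenger and Fetecau for existence of global minimizers of an aggregation energy with linear diffusion on $F\times\R^{d-m}$, with $F$ compact. The proof writes the energy as an average of relative entropies. Then (i) each of these is bounded below, (ii) one of them is no larger than the average, which gives compactness, and (iii) Fatou's lemma gives lower semicontinuity. The logarithmic Hardy--Littlewood--Sobolev inequality is not needed, and the interaction potential need not be lower semicontinuous. The same argument gives existence in general domains under a confining potential.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This note concerns the existence of global minimizers of
\begin{equation}\label{energy}
\E[\rho]=\frac12\int_D\int_D K(x-y)\rho(x)\rho(y)\,dx\,dy+\nu\int_D\rho\log\rho\,dx+\int_D V\rho\,dx
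\end{equation}
among probability densities $\rho$ on a set $D\subset\R^d$. The potential $K$ describes pairwise interactions, $V$ is an external potential, and $\nu>0$ measures the strength of diffusion. Minimizers are the ground states of the equation
\[
\partial_t\rho=\nabla\cdot\big(\rho\,\nabla(K*\rho+V)\big)+\nu\Delta\rho
\]
with no-flux boundary conditions, which for even $K$ is formally the Wasserstein gradient flow of $\E$ \cite{AGS}.

In an unbounded domain a ground state can exist only if the potentials keep the mass from spreading. For $D=\R^d$, $V=0$ and $K\geq0$, Carrillo, Delgadino and Patacchini \cite{CDP} showed that the critical growth of $K$ is $2d\nu\log|x|$. Messenger and Fetecau \cite{MF} found that in a domain with boundaries the role of $d$ is taken by an \emph{effective volume dimension} $f_D$. Their main result \cite[Theorem 6.1]{MF} concerns $D=F\times\R^{d-m}$ with $F$ compact, where $f_D=d-m$. It states that a minimizer exists when $V=0$, $K\geq0$ and $K(x)\geq 2(1+\delta_1)f_D\nu\log|x|+C_1$ for some $\delta_1>0$. The constant $2f_D\nu$ is optimal \cite[Theorem 5.1]{MF}.

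Both existence proofs rest on the logarithmic Hardy--Littlewood--Sobolev (HLS) inequality \cite{Beckner,CL}. Later work of Fetecau and Park on Cartan--Hadamard manifolds \cite{FP1,FP2} takes the same route, and we know of no other proof of the theorem of Messenger and Fetecau.

The proof given here starts instead from the identity, valid for $V=0$,
\begin{equation}\label{idea}
\E[\rho]=\nu\int_D H\big(\rho\,\big|\,e^{-K(\cdot-y)/(2\nu)}\big)\,\rho(y)\,dy,
\end{equation}
where $H$ denotes relative entropy. The growth condition serves to make $e^{-K/(2\nu)}$ integrable, and this accounts for the constant $2f_D\nu$. The lower bound, the compactness and the lower semicontinuity are all read off from \eqref{idea}. Apart from integration theory, we use only the Dunford--Pettis theorem and the fact that closed convex sets are weakly closed.

The individual tools are classical. It is standard to absorb an \emph{external} potential into the reference measure of an entropy \cite[Section 9.4]{AGS}, and to minimize entropy functionals in the weak topology of $L^1$ \cite{JKO}. A Carleman-type bound, related to \eqref{gibbs} below, is used for power-law potentials in \cite[Corollary 2.11]{CDP}, and our choice of a centre by averaging is close to the proof of \cite[Lemma 2.9]{CDP}. Our last step reproves a case of Fatou's lemma for varying measures \cite{FKZ,Serfozo}. The contribution of this note is to observe that \eqref{idea} reduces the whole theorem to these facts.

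Section \ref{sect:prelim} fixes the setting and proves the two properties of relative entropy that we need. Section \ref{sect:review} recalls the earlier proof for comparison. Section \ref{sect:non-exist} contains the non-existence result that makes the condition sharp. The main theorem is proved in Section \ref{subsect:sharp}, which depends only on Section \ref{sect:prelim}. In Section \ref{subsect:V} the same argument yields the existence results for general domains \cite[Theorems 6.3 and 6.4]{MF}.

\section{Preliminaries and Assumptions}
\label{sect:prelim}

\subsection*{Notations}
We write $|A|$ for the Lebesgue measure of $A$ and $B_r(x)$ for the open ball with centre $x$ and radius $r$. The Borel probability measures on $D$ form the set $\CalP(D)$. The absolutely continuous ones form $\Pac(D)$ and are identified with their densities. We set $0\log0=0$. The notation $\rho_n\rightharpoonup\rho$ means weak convergence in $L^1(D)$: $\int_D u\rho_n\,dx\to\int_D u\rho\,dx$ for every bounded \emph{measurable} $u$.

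\subsection*{Weak Compactness and Relative Entropy}
We quote two textbook facts.
\begin{enumerate}[label=(\alph*)]
\item (Dunford--Pettis; see \cite[Lemma 4.13]{Kallenberg}.) If $\gamma$ is a finite measure and $\sup_n\int_{\{|f_n|>L\}}|f_n|\,d\gamma\to0$ as $L\to\infty$, then $\{f_n\}$ has a weakly convergent subsequence in $L^1(\gamma)$.
\item (Mazur; see \cite[Theorem 3.7]{Brezis}.) A norm-closed convex subset of a Banach space is weakly closed.
\end{enumerate}

Let $g\in L^1(D)$ be positive almost everywhere and let $\rho\in\Pac(D)$. Since $t\log t\geq-1$, we have $\rho\log(\rho/g)\geq-g$. Hence the relative entropy is well defined, possibly $+\infty$, and satisfies
\begin{equation}\label{gibbs}
H(\rho|g):=\int_D\rho\log\frac{\rho}{g}\,dx\ \geq\ -\int_D g\,dx.
\end{equation}
It is non-increasing in $g$. The next lemma is well known.

\begin{lemm}\label{lem:H}
Let $g$ be as above and let $\{\rho_n\}\subset\Pac(D)$.
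\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sup_n H(\rho_n|g)<\infty$, then a subsequence converges weakly to an element of $\Pac(D)$.
\item If $\rho_n\rightharpoonup\rho$, then $H(\rho|g)\leq\liminf_n H(\rho_n|g)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Put $f_n=\rho_n/g$ and $d\gamma=g\,dx$. For $L>1$,
\[
\log L\int_{\{f_n>L\}}f_n\,d\gamma\ \leq\ \int_D(f_n\log f_n+1)\,d\gamma\ =\ H(\rho_n|g)+\gamma(D).
\]
By (a), a subsequence of $\{f_n\}$ has a weak limit $f$ in $L^1(\gamma)$, which means that $\rho_n\rightharpoonup fg$. Testing with indicator functions shows that $fg$ is a probability density.

(ii) The integrand $\rho\log(\rho/g)$ is convex and continuous in $\rho$ and is at least $-g$. So each set $\{\rho\in\Pac(D):H(\rho|g)\leq M\}$ is convex, and it is norm-closed by Fatou's lemma along an a.e.\ convergent subsequence. By (b) it is weakly closed.
\end{proof}

\subsection*{Associated Energy}
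As in \cite{MF}, we write \eqref{energy} as $\E=\CalK+\nu\CalS+\CalV$, and set $\E=+\infty$ on $\CalP(D)\setminus\Pac(D)$. The interaction energy $\CalK$ and the potential energy $\CalV$ will be nonnegative, and the energy is understood to be $+\infty$ when either is infinite. Under the hypotheses of Section \ref{sect:existence} we will see that in all other cases the entropy $\CalS[\rho]=\int_D\rho\log\rho\,dx$ is well defined in $(-\infty,+\infty]$.

\subsection*{Assumptions}
The following are in force throughout.

\begin{assum}[Potentials]\label{assumKV}
$K,V:\R^d\to[0,+\infty]$ are Borel measurable and locally integrable.
\end{assum}

\begin{assum}[Domain]\label{assumD}
$D\subset\R^d$ is a Borel set with $|D|>0$.
\end{assum}

They imply $\inf\E<+\infty$, because the uniform density on a bounded subset of $D$ of positive measure has finite energy. The existence theorems of \cite{MF} assume in addition that the potentials are lower semicontinuous, that $K$ is even, and that $D$ is closed and connected with some boundary regularity. None of this will be used.

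\subsection*{Effective Volume Dimension}
Following \cite{MF}, let $V_D(r)=\sup_{y\in D}|D\cap B_r(y)|$, and let $f_D$ be the supremum of the $s$ for which $V_D(r)\gtrsim r^s$ as $r\to\infty$. The main theorem concerns
\begin{equation}\label{Fdomain}
D=F\times\R^{d-m},\qquad F\subset\R^m\text{ compact},\quad |F|>0,\quad 1\leq m\leq d-1.
\end{equation}
For such $D$ we write $\wt x$ for the last $d-m$ coordinates of $x\in\R^d$. If $y\in D$ and $r>2\operatorname{diam}F$, then $D\cap B_r(y)$ lies between $F\times B_{r/2}(\wt y)$ and $F\times B_r(\wt y)$. Hence $f_D=d-m$.

\section{Review: Existence via the Logarithmic HLS Inequality}
\label{sect:review}

The proof in \cite{MF} first compares the entropy of $\rho$ with that of its marginal on $\R^{d-m}$. It then applies the logarithmic HLS inequality to the marginal, which bounds $\E$ below and $\CalK$ above along a minimizing sequence. Next, \cite[Lemma 2.9]{CDP} gives tightness up to translations of $\R^d$, and the translations are adjusted to preserve $D$. Prokhorov's theorem and a quoted lower semicontinuity lemma \cite[Lemma 4.1]{MF} finish the argument.

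In Section \ref{subsect:sharp} the marginal does not appear, and the bound $t\log t\geq-1$ takes the place of the HLS inequality. Compactness and lower semicontinuity are proved rather than quoted.

\begin{rmrk}
Lower semicontinuity does need an argument, since it fails for the entropy alone. Let $D$ be as in \eqref{Fdomain} and let $\rho$ be uniform on a bounded set $A\subset D$. For a suitable $C$, choose $A_n\subset D\setminus A$ with $|A_n|=e^n$ inside the ball of radius $Ce^{n/f_D}$ about the origin, and put
\[
\rho_n=\Big(1-\frac1n\Big)\rho+\frac{e^{-n}}{n}\ind{A_n}.
\]
Then $\rho_n\to\rho$ in $L^1$, but $\CalS[\rho_n]\to\CalS[\rho]-1$. This happens although $\CalK[\rho_n]$ stays bounded for $K(x)=c\log(1+|x|)$, for any $c>0$. Taking $K=V=0$ shows that \cite[Lemma 4.1]{MF} must be read with a growth hypothesis on the potentials. Identity \eqref{idea} deals with this by keeping $\CalK$ and $\CalS$ together.
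\end{rmrk}

\section{Non-existence of Global Minimizers}
\label{sect:non-exist}

For completeness we include the other half of the sharp condition. The result and the test densities are those of \cite[Theorem 5.1]{MF}. We make explicit the hypothesis $f_D>0$, which cannot be dropped, as bounded domains show.

\begin{thm}[Diffusion-dominated spreading]\label{thm:NE}
Let $V=0$ and $f_D>0$. Suppose that for some $\delta_0\in(0,1)$, $C_0\in\R$ and $R_0>0$,
\[
K(x)\leq2(1-\delta_0)f_D\nu\log|x|+C_0\qquad\text{for }|x|>R_0.
\]
Then $\E$ is not bounded below.
\end{thm}

\begin{proof}
Fix $s$ with $(1-\delta_0)f_D<s<f_D$. For every large $r$ there is a set $A=D\cap B_r(y)$ with $|A|\geq r^s$. Splitting the interaction integral at $|x-x'|=R_0$ gives
\[
\E\Big[\frac{\ind{A}}{|A|}\Big]\leq\frac{\|K\|_{L^1(B_{R_0}(0))}}{2r^s}+(1-\delta_0)f_D\nu\log(2r)+\frac{|C_0|}{2}-s\nu\log r.
\]
The right-hand side tends to $-\infty$ as $r\to\infty$. (The sign of $K$ was not used.)
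\end{proof}

\section{Existence of Global Minimizers}
\label{sect:existence}

\subsection{The sharp condition in product domains}
\label{subsect:sharp}
The following is \cite[Theorem 6.1]{MF}, without the assumptions that $K$ is even and lower semicontinuous.

\begin{thm}\label{thm:main}
Let $D$ be as in \eqref{Fdomain}, $\nu>0$ and $V=0$. Let $K\geq0$ be Borel measurable and locally integrable, and suppose that for some $\delta_1>0$ and $C_1\in\R$,
\begin{equation}\label{kbound}
K(x-y)\geq2(1+\delta_1)f_D\nu\log|x-y|+C_1\qquad\text{for all }x,y\in D.
\end{equation}
Then there is $\gmin\in\Pac(D)$ with $\E[\gmin]=\inf_{\CalP(D)}\E>-\infty$.
\end{thm}

\begin{proof}
For $y\in D$ and $\rho\in\Pac(D)$ put
\[
g_y(x)=e^{-K(x-y)/(2\nu)},\qquad h_\rho(y)=H(\rho|g_y).
\]
Each $g_y$ is positive a.e., since $K$ is finite a.e. By $K\geq0$ and \eqref{kbound},
\begin{equation}\label{envelope}
g_y(x)\leq q(x-y)\quad\text{on }D,\qquad\text{where}\quad q(x):=\min\big\{1,\ e^{-C_1/(2\nu)}\,|\wt x|^{-(1+\delta_1)(d-m)}\big\}.
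\end{equation}
Fix $\theta<1$ with $\theta(1+\delta_1)>1$. Then $Z:=\int_D q^\theta\,dx$ is finite. As $q\leq1$ depends only on $\wt x$, the integrals of $q$, $g_y$ and $g_y^\theta$ over $D$ are all at most $Z$. So $h_\rho$ is well defined and $h_\rho\geq-Z$ by \eqref{gibbs}. It is measurable by Tonelli's theorem.

\medskip
\noindent\textit{Step 1: The energy is an average.} We claim that for every $\rho\in\Pac(D)$,
\begin{equation}\label{average}
\E[\rho]=\nu\int_D h_\rho(y)\rho(y)\,dy.
\end{equation}
Let $U(y)=\frac1{2\nu}\int_D K(x-y)\rho(x)\,dx$, so that $\CalK[\rho]=\nu\int_D U\rho\,dy$. If $\CalK[\rho]<\infty$, then $U(y)<\infty$ for $\rho$-a.e.\ $y$. For such $y$, the identity
\[
\rho\log(\rho/g_y)=\rho\log\rho+\tfrac1{2\nu}K(\cdot-y)\rho
\]
shows that $\CalS[\rho]$ is well defined in $(-\infty,+\infty]$ and that $h_\rho(y)=\CalS[\rho]+U(y)$. Integrating against $\rho$ gives \eqref{average}. If $\CalK[\rho]=\infty$, both sides of \eqref{average} are $+\infty$, because
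\[
h_\rho(y)=H(\rho|g_y^\theta)+(1-\theta)U(y)\geq-Z+(1-\theta)U(y).
\]
This proves the claim. In particular, $\inf\E\geq-\nu Z$.

\medskip
\noindent\textit{Step 2: Compactness.} Take a minimizing sequence $\{\rho_n\}$ and $M\in\R$ with $\E[\rho_n]<\nu M$ for all $n$. By \eqref{average} there are points $y_n\in D$ with $h_{\rho_n}(y_n)<M$. Translating $\rho_n$ and $y_n$ together along $\R^{d-m}$ changes neither $\E[\rho_n]$ nor $h_{\rho_n}(y_n)$, so we may assume $\wt y_n=0$. Then $g_{y_n}\leq q$ by \eqref{envelope}, and hence
\[
H(\rho_n|q)\leq H(\rho_n|g_{y_n})<M.
\]
By Lemma \ref{lem:H}(i), after passing to a subsequence, $\rho_n\rightharpoonup\gmin\in\Pac(D)$.

\medskip
\noindent\textit{Step 3: The limit is a minimizer.} For $j\geq1$ let $u_j=\min\{j,\ \inf_{n\geq j}h_{\rho_n}\}$. This function is measurable, takes values in $[-Z,j]$, and is at most $h_{\rho_n}$ for $n\geq j$. By weak convergence and \eqref{average},
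\[
\nu\int_D u_j\gmin\,dy=\lim_{n\to\infty}\nu\int_D u_j\rho_n\,dy\leq\lim_{n\to\infty}\E[\rho_n]=\inf\E.
\]
As $j\to\infty$, $u_j(y)$ increases to $\liminf_n h_{\rho_n}(y)$, which is at least $h_{\gmin}(y)$ by Lemma \ref{lem:H}(ii) with $g=g_y$. Monotone convergence and \eqref{average} give $\E[\gmin]\leq\inf\E$.
\end{proof}

\subsection{General domains and confining potentials}
\label{subsect:V}
The product structure of $D$ was used only to integrate $g_y^\theta$ and to bring the points $y_n$ back to a bounded set. In a general domain a volume bound does the first job, and an external potential can help with the second. Some condition of this kind is needed: on a half-line with $K(x)=x^2/2$ and $V=0$ there is no minimizer \cite[Theorem 5.2]{MF}. Let
\[
G=\{z\in\R^d:\ D+z=D\ \text{ and }\ V(\cdot+z)=V\text{ on }D\}
\]
be the group of translations that preserve the problem.

\begin{thm}\label{thm:V}
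Let Assumptions \ref{assumKV} and \ref{assumD} hold, and let $s>0$ satisfy $\sup_{r\geq1}r^{-s}V_D(r)<\infty$ (for instance, $s=d$). Suppose that \eqref{kbound} holds with $s$ in place of $f_D$, and that for every $L\in\R$ there is $R>0$ with
\begin{equation}\label{confine}
\{y\in D:V(y)\leq L\}\subset G+B_R(0).
\end{equation}
Then $\E$ is bounded below on $\CalP(D)$ and has a global minimizer $\gmin\in\Pac(D)$.
\end{thm}

\begin{proof}
Keep $g_y$, $h_\rho$ and $\theta$ as above, and put $a=(1+\delta_1)s$. In place of \eqref{envelope} we have $g_y(x)\leq C(1+|x-y|)^{-a}$ for $x,y\in D$, with a constant $C$. Summing over the shells $2^j\leq1+|x-y|<2^{j+1}$ and using $\theta a>s$, we get for every $y\in D$
\begin{equation}\label{shells}
\int_D g_y\,dx\leq\int_D g_y^\theta\,dx\leq C^\theta\int_D(1+|x-y|)^{-\theta a}\,dx\leq C^\theta\sum_{j\geq0}2^{-j\theta a}V_D(2^{j+1})=:Z<\infty.
\end{equation}
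Step 1 therefore applies and gives $\E[\rho]=\nu\int_D(h_\rho+V/\nu)\rho\,dy\geq-\nu Z$.

As in Step 2, choose $y_n\in D$ with $h_{\rho_n}(y_n)+V(y_n)/\nu<M$. Then $h_{\rho_n}(y_n)<M$ and $V(y_n)<\nu(M+Z)$. By \eqref{confine}, after translating $\rho_n$ and $y_n$ by an element of $G$ we have $|y_n|<R$ for all $n$. Consequently
\[
g_{y_n}(x)\leq q(x):=C(1+2R)^a(1+|x-y_1|)^{-a},
\]
and $q\in L^1(D)$ by \eqref{shells}. So $H(\rho_n|q)<M$, and a subsequence converges weakly to some $\gmin\in\Pac(D)$. Step 3, with $h_\rho+V/\nu$ in place of $h_\rho$, shows that $\gmin$ is a minimizer.
\end{proof}

\begin{rmrk}
Take $s=d$. If $V(x)\to\infty$ as $|x|\to\infty$, then \eqref{confine} is immediate, and we recover \cite[Theorem 6.3]{MF}. In \cite[Theorem 6.4]{MF} each coordinate $x_i$ is of one of three kinds: $D$ is bounded in $x_i$, or $V\to\infty$ uniformly as $|x_i|\to\infty$, or $D$ and $V$ have a common period in $x_i$. On $\{y\in D:V(y)\leq L\}$ the coordinates of the first two kinds are bounded, and those of the third can be reduced modulo their periods. So \eqref{confine} holds and that theorem follows too. Finally, $D=\R^d$ and $V=0$ give existence above the free-space threshold of \cite[Theorem 6.1]{CDP}.
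\end{rmrk}

\end{document}
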